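# Elliptic factors of supersingular abelian varieties and of their pⁿ-torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achter and Pries proved that the elliptic rank e of a supersingular principally polarized abelian variety is at most its superspecial rank s, and asked whether equality holds. We determine all triples (a, s, e) that occur, where a is the a-number, in every dimension g and every characteristic p. Equality always holds if and only if g ≤ 3. We also solve the same problem with the p-torsion replaced by the pⁿ-torsion, for every n. In particular, for g ≥ 2 the least level that always computes the elliptic rank is ⌊g/2⌋.

## 1. Introduction

Let k be an algebraically closed field of characteristic p > 0; the case p = 2 is allowed throughout. Fix a supersingular elliptic curve E over k.

The *elliptic rank* e(A) of an abelian variety A is the largest e such that A is isomorphic, without polarization, to a product of e elliptic curves and another abelian variety. For a p-divisible group X and 1 ≤ n ≤ ∞, put

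$$s_n(X)=\max\{s : E[p^n]^s \text{ is a direct summand of } X[p^n]\},$$

and write $s_n(A)=s_n(A[p^\infty])$. Thus $s_1\ge s_2\ge\dots\ge s_\infty$. If A is principally polarized, $s_1(A)$ is the *superspecial rank* of Achter and Pries (Lemma 2.3).

### Previous results

For a supersingular principally polarized A of dimension g, Achter and Pries [AP] proved the following.

- One has $e(A)\le s_1(A)$ (Proposition 4.2).
- One has $e(A)=s_\infty(A)$ (Proposition 4.4, suggested by Oort).
- Each of e and $s_1$, taken separately, assumes exactly the values 0, …, g−2 and g (Proposition 3.12 and §4.1).

They asked whether $e(A)=s_1(A)$ always holds (Question 4.6). Two other lines of work bear on this question.

*Truncations.* Nicole and Vasiu [NV] proved that a supersingular p-divisible group of dimension g is determined by its $p^g$-torsion. This gives $s_g(A)=e(A)$. Lau, Nicole and Vasiu [LNV] treated all Newton polygons. Their results on homomorphism numbers and minimal heights can be used to lower the level g to g/2 + O(1).

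*Ekedahl–Oort strata.* Muller [Mu] (for p > 2) and, independently, Shimada [Sh] recently determined which group schemes A[p] occur for supersingular principally polarized A. Their criterion does not address e(A). For g = 4, the description of the supersingular locus with a ≥ 2 in [H] and [IKY, Proposition 5.13] yields examples with $e<s_1$ by a dimension count, although I have not seen this consequence stated.

### New results

**Theorem A.** *Let g, n ≥ 1 be integers. There is a supersingular principally polarized abelian variety A over k of dimension g with*

$$(a(A),\,s_n(A),\,e(A))=(a,s,e)$$

*if and only if either a = s = e = g, or 0 ≤ e ≤ s < a < g and the following conditions hold:*

1. *if g − a < 2n, then e = s;*
2. *if g − a = 1, then a − s is odd;*
3. *if n = 1, g − a = 2 and e < s, then a − s is odd.*

For existence with s < g one may take a = s + 1. This gives the following.

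**Corollary.** *A pair of integers 0 ≤ e ≤ s ≤ g occurs as $(e(A),s_n(A))$ for a supersingular principally polarized A of dimension g if and only if*

$$e=s\ne g-1\qquad\text{or}\qquad e<s\le g-2n-1 .$$

*Hence $s_n(A)=e(A)$ for all such A if and only if n ≥ ⌊g/2⌋. The answer to the question of Achter and Pries is yes for g ≤ 3 and no for every g ≥ 4. In the latter case the maximum of $s_1-e$ is g − 3.*

Condition 1 is a case of a splitting theorem for all Newton polygons. If X has slopes $\lambda_1,\dots,\lambda_{\operatorname{ht}X}$, put $\mu(X)=\sum_i\min(\lambda_i,1-\lambda_i)$. For an abelian variety of dimension g we have μ ≤ g, with equality in the supersingular case.

**Theorem B.** *Let X be any p-divisible group over k. If $2n>\mu(X)-a(X)$, then $s_n(X)=s_\infty(X)$.*

By Theorem A, this bound is sharp in the supersingular case for every g and every a ≥ 2. We can also prescribe all levels at once.

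**Theorem C.** *Let $g\ge t_1\ge t_2\ge\dots\ge0$ be integers, and put $h=g-t_1$. There is a supersingular abelian variety A of dimension g with $s_n(A)=t_n$ for all finite n if and only if h ≠ 1 and $t_n=t_{n+1}$ whenever 2n ≥ h. If moreover $t_n-t_{n+1}$ is even whenever 4n + 2 ≤ h, then A can be chosen principally polarized.*

The last sentence is only a sufficient condition; I do not classify the full sequences in the principally polarized case.

Finally, §7 shows that the upper bound of [AP, PW] for the elliptic rank of the Hermitian curves is an equality.

The smallest example with $e<s_1$ is explicit. For every p, the Dieudonné module with generators x, z and relations

$$(F+V)x+pz=0,\qquad px+(F^3+V^3)z=0$$

belongs to a supersingular principally polarized fourfold with $s_1=1$ and e = 0.

## 2. Preliminaries

Let W = W(k), with Frobenius σ. A *Dieudonné module* M is a finite free W-module with a σ-linear operator F and a σ⁻¹-linear operator V satisfying FV = VF = p. Homomorphisms commute with F and V. We transfer the notation $s_n$, μ and a to Dieudonné modules, so that $a(M)=\dim_k M/(FM+VM)$.

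The dual $M^\vee=\operatorname{Hom}_W(M,W)$ satisfies

$$\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma,\qquad \langle x,Fy\rangle=\langle Vx,y\rangle^\sigma .$$

It has the same a and μ as M. A *principal quasi-polarization* is a perfect alternating form on M satisfying these identities. Throughout,

$$T=F+V .$$

### 2.1. The module of E

The Dieudonné module of E is $S=W\varepsilon\oplus WF\varepsilon$, with Tε = 0. Put $S_j=F^jS=V^jS$, so that $S_{2n}=p^nS$. Put $\mathcal O=\ker(T|_S)$.

**Lemma 2.1.**

(a) *$TS_j=S_{j+1}$. Hence $T\xi\in S_{j+1}$ implies $\xi\in\mathcal O+S_j$.*

(b) *Let $c_i\in W$ have reductions that are linearly independent over $\mathbb F_{p^2}$. If $\theta_i\in\mathcal O$ and $\sum c_i\theta_i\in S_j$, then every $\theta_i$ lies in $S_j$.*

*Proof.* We have $T(cF^j\varepsilon)=(c^\sigma-c^{\sigma^{-1}})F^{j+1}\varepsilon$, and σ − σ⁻¹ is surjective on W. This proves (a). It also shows that $\mathcal O=\mathbb Z_{p^2}\varepsilon\oplus\mathbb Z_{p^2}F\varepsilon$.

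For (b), suppose that all $\theta_i$ lie in $S_d$ for some d < j. Then $\theta_i\equiv\alpha_iF^d\varepsilon \pmod{S_{d+1}}$ with $\alpha_i\in\mathbb F_{p^2}$, and $\sum\bar c_i\alpha_i=0$. So all $\theta_i$ lie in $S_{d+1}$. Now induct on d. ∎

### 2.2. A pairing that counts summands

For 1 ≤ n ≤ ∞, let $K_n(M)$ be the kernel of T on $M/p^nM$, where $p^\infty=0$. Evaluation at ε identifies $\operatorname{Hom}(S,M/p^nM)$ with $K_n(M)$.

Dually, the homomorphisms $M\to S/p^nS$ are exactly the maps

$$\psi_y(u)=\langle u,Fy\rangle\varepsilon-\langle u,y\rangle F\varepsilon,\qquad y\in K_n(M^\vee).$$

Indeed, write a W-linear map as $u\mapsto\alpha(u)\varepsilon-\langle u,y\rangle F\varepsilon$. It commutes with F and V exactly when $\alpha(u)=-\langle u,Vy\rangle=\langle u,Fy\rangle$.

For $x\in K_n(M)$ and $y\in K_n(M^\vee)$, put

$$\varphi(x,y)=\langle x,Fy\rangle \bmod p .$$

Then $\psi_y(x)\equiv\varphi(x,y)\varepsilon \pmod{S_1}$. Since T kills $\psi_y(x)$, we have $\varphi(x,y)\in\mathbb F_{p^2}$.

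**Lemma 2.2.** *The number $s_n(M)$ is the largest size of an invertible matrix $(\varphi(x_i,y_j))$ with $x_i\in K_n(M)$ and $y_j\in K_n(M^\vee)$.*

*Proof.* Such elements are the same as homomorphisms $(S/p^nS)^s\to M/p^nM\to(S/p^nS)^s$. The matrix describes their composite modulo F. By Nakayama's lemma, it is invertible exactly when the composite is surjective, that is, an automorphism. ∎

**Lemma 2.3.** *If M is principally quasi-polarized, then φ induces a hermitian form over $\mathbb F_{p^2}$ on the image of $K_n(M)$ in $K_1(M)$, of rank $s_n(M)$. Moreover, $s_1(M)$ is the superspecial rank of [AP]: the largest s such that M/pM has a nondegenerate submodule isomorphic to $(S/pS)^s$.*

*Proof.* On $K_1(M)$ we have $\langle x,Fy\rangle=\langle Vx,y\rangle^\sigma=-\langle Fx,y\rangle^\sigma=\langle y,Fx\rangle^\sigma$. So φ is hermitian, and Lemma 2.2 gives its rank.

Let $s=s_1(M)$, and choose $x_1,\dots,x_s\in K_1(M)$ with invertible Gram matrix Φ. The alternating form on the vectors $x_i,Fx_i$ has the invertible matrix $\begin{pmatrix}*&\Phi\\-\Phi^t&0\end{pmatrix}$. These vectors therefore span a nondegenerate copy of $(S/pS)^s$. Conversely, a nondegenerate submodule is split off by its orthogonal complement. ∎

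### 2.3. Kraft's classification

Let $w=w_0\cdots w_{\ell-1}$ be a cyclic word in the letters F and V. Let B(w) be the k-vector space with basis $f_j$, for $j\in\mathbb Z/\ell$, and with operators

$$Ff_j=f_{j+1},\ Vf_{j+1}=0\ \text{ if } w_j=F,\qquad Ff_j=0,\ Vf_{j+1}=f_j\ \text{ if } w_j=V .$$

We use the following results of Kraft; see [PU, §§3.2 and 4.1].

- The modules B(w), for primitive cyclic words w, are indecomposable and pairwise non-isomorphic. Every M/pM is a direct sum of them, with unique multiplicities.
- $B(w^j)\cong B(w)^j$, and $B(FV)\cong S/pS$.
- The dual of B(w) is obtained by interchanging the letters F and V in w.

### 2.4. From modules to abelian varieties

The next lemma is essentially known; part (b) is [AP, Proposition 4.4] in the principally polarized case.

**Lemma 2.4.**

(a) *Every supersingular Dieudonné module M comes from an abelian variety. If M is principally quasi-polarized, the variety can be taken principally polarized.*

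(b) *Every supersingular abelian variety A satisfies $e(A)=s_\infty(A)$.*

*Proof.* (a) The module M is a lattice in the isocrystal of $E^g$. It therefore corresponds to a p-power quasi-isogeny $A\to E^g$.

In the polarized case, $\langle x,Fy\rangle$ is a nondegenerate hermitian form on the $\mathbb Q_{p^2}$-space $\ker(T|_{M[1/p]})$. Choose x in this space with $\langle x,Fx\rangle\ne0$. Replacing x by $cF^jx$ multiplies this value by $cc^\sigma p^j$, so we can make it 1. Splitting off the span of x and Fx and inducting shows that the quasi-polarized isocrystal is unique up to isomorphism.

We may therefore assume that the form comes from the product polarization on $E^g$. The pullback of this polarization to A is an isomorphism on every ℓ-divisible group, including ℓ = p. So it is a principal polarization.

(b) Clearly $e(A)\le s:=s_\infty(A)$. For supersingular abelian varieties A′, A″ and every prime ℓ, we have

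$$\operatorname{Hom}(A',A'')\otimes\mathbb Z_\ell=\operatorname{Hom}(A'[\ell^\infty],A''[\ell^\infty]),$$

because the left side is a saturated submodule of the same rank. By approximation modulo p, there is a map $E^s\to A$ that is split injective on p-divisible groups. Its image C has $C[p^\infty]\cong E[p^\infty]^s$. Thus a(C) = dim C, and C is a product of s elliptic curves by Oort's theorem [O, Theorem 2].

The inclusion $C[\ell^\infty]\subset A[\ell^\infty]$ splits for ℓ = p by construction, and it splits for ℓ ≠ p automatically. So $\operatorname{Hom}(A,C)\to\operatorname{End}(C)$ is surjective at every prime, hence surjective. Therefore C is a direct factor of A. ∎

## 3. The cokernel of F + V

We use commutative perfect algebraic groups over k, the quasi-algebraic groups of [Se, §1]. They form an abelian category in which dimension is additive. A surjection maps the identity component onto the identity component.

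A W-module of finite length is a connected group of this kind, with dimension equal to its length. Semilinear maps are morphisms. In particular, $K_n(M)$ is such a group for finite n. The idea of studying truncations through dimensions of groups of homomorphisms comes from Gabber and Vasiu [GV].

**Lemma 3.1.** *The group G = M/TM is killed by a power of p. It is a connected perfect algebraic group of dimension μ(M).*

*Proof.* Decompose M[1/p] into its parts of slope < 1/2, = 1/2 and > 1/2. The operator $F^{-1}V$ is topologically nilpotent on the first part, and $V^{-1}F$ is topologically nilpotent on the third. Hence there is a Dieudonné lattice $\Lambda=\Lambda_-\oplus\Lambda_0\oplus\Lambda_+\supset M$ such that $\Lambda_-$ is stable under $F^{-1}V$, $\Lambda_+$ is stable under $V^{-1}F$, and $\Lambda_0$ is a sum of copies of S.

On $\Lambda_-$ we have $T=F(1+F^{-1}V)$, and the second factor is bijective. The same argument applies to $\Lambda_+$ with F and V interchanged. With Lemma 2.1(a), this gives

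$$\Lambda':=T\Lambda=F\Lambda_-\oplus F\Lambda_0\oplus V\Lambda_+ ,$$

a sublattice of colength μ(M) in Λ.

Choose L with $p^L\Lambda\subset M$. Then $p^L\Lambda'\subset TM$, so G is a quotient of the connected group $M/p^L\Lambda'$. The morphism $T:\Lambda/p^L\Lambda\to\Lambda'/p^L\Lambda'$ is a surjection between groups of equal dimension, so it has finite kernel. Thus $TM/p^L\Lambda'$ has the same dimension as $M/p^L\Lambda$, and

$$\dim G=\operatorname{length}(M/p^L\Lambda')-\operatorname{length}(M/p^L\Lambda)=\mu(M).\qquad∎$$

On G we have V = −F and F² = −p, so F is nilpotent. Put

$$\gamma_j=\dim\,(F^jG/F^{j+1}G).$$

The groups $F^jG$ are connected. So $\gamma_j=0$ implies $F^jG=F^{j+1}G$, and then $F^jG=0$. Also G/FG = M/(FM+VM). Therefore

$$\gamma_0=a(M),\qquad \sum_{j\ge1}\gamma_j=\mu(M)-a(M),\qquad p^nG\neq0\ \Rightarrow\ \gamma_1,\dots,\gamma_{2n}\ge1. \tag{3.1}$$

**Proof of Theorem B.** Let M be the Dieudonné module of X. By (3.1), $p^nG=0$. Define a morphism

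$$\partial:K_n(M)\to G,\qquad \partial(x)=p^{-n}T\tilde x \bmod TM,$$

where $\tilde x\in M$ lifts x. Its kernel is the image of $K_\infty(M)$. It is surjective because $p^nM\subset TM$.

Since G is connected, the identity component $K_n(M)^0$ already maps onto G. Hence

$$K_n(M)=K_n(M)^0+\operatorname{im}K_\infty(M).$$

The same holds for $M^\vee$, which has the same a and μ.

The pairing φ is a morphism in each variable and takes values in the finite group $\mathbb F_{p^2}$. So it vanishes when either argument lies in the identity component. Every matrix $(\varphi(x_i,y_j))$ at level n therefore also arises at level ∞. Now apply Lemma 2.2. ∎

The parity conditions in Theorem A come from the next result. Compare the computation of homomorphisms between Kraft modules in [PU].

**Proposition 3.2.** *If M is supersingular and $M\cong M^\vee$, then $\gamma_1\equiv a(M)-s_1(M)\pmod 2$.*

*Proof.* The group G/pG is the cokernel of T on M/pM. Hence

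$$a(M)+\gamma_1=\dim G/pG=\dim K_1(M).$$

We compute the right side on each indecomposable summand B(w) of M/pM. Each w contains both letters, and the a-number of B(w) is the number of occurrences of FV in the cyclic word w. For w = FV, the kernel of T has dimension 1, which equals the a-number.

Let w ≠ FV. The vector $\sum x_jf_j$ is killed by T exactly when

$$[w_{j-1}=F]\,x_{j-1}^p+[w_j=V]\,x_{j+1}^{1/p}=0\quad\text{for all } j,$$

where a bracket is 1 if its condition holds and 0 otherwise. The equations with two terms link the variables into maximal chains $x_j,x_{j+2},\dots,x_{j+2i}$, where i ≥ 0 and $w_j\cdots w_{j+2i-1}=(FV)^i$. No chain closes up, because w is not alternating.

Such a chain is forced to vanish by a one-term equation, unless $w_{j-1}=F$ and $w_{j+2i}=V$. In that case it contributes one dimension. So the kernel has dimension equal to the number of occurrences of $F(FV)^iV$, summed over i ≥ 0. The occurrences with i = 0 account for the a-number.

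Cut each word w ≠ FV of M/pM between every two equal consecutive letters. This produces a multiset of alternating pieces. We have shown that $\gamma_1$ is the number of pieces of the form $(FV)^i$ with i ≥ 1. On the other hand, $a(M)-s_1(M)$ is the total number of occurrences of FV in the pieces.

By self-duality, the multiset of pieces is invariant under interchanging F and V. So the pieces can be grouped into complementary pairs. A pair of pieces of length 2i + 1 contains 2i occurrences of FV. A pair $\{(FV)^i,(VF)^i\}$ contains 2i − 1 occurrences. The congruence follows. ∎

## 4. Hermitian presentations

The following construction is modelled on symmetric determinantal representations of plane curves.

Let R = W[[F,V]] be the completed Dieudonné ring. It consists of the formal sums $c_0+\sum_{i>0}(c_iF^i+c_{-i}V^i)$ with coefficients in W. Let ∗ be the anti-involution that fixes W and interchanges F and V. On matrices, ∗ includes transposition. All series rings below are twisted by σ or σ⁻¹.

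**Proposition 4.1.** *Let H be an m × m matrix with entries in FR + VR. Suppose that H mod V is invertible over k((F)) and that H mod F is invertible over k((V)). Let $M=R^m/R^mH$.*

*Then M is a Dieudonné module with a(M) = m, and it is generated over W[F,V] by the standard generators. If $H^*=H$, then M has a principal quasi-polarization.*

*Proof.* Let $R_F$ and $R_V$ be the p-adic completions of W((F)) and W((V)). Map R to them by $V\mapsto pF^{-1}$ and $F\mapsto pV^{-1}$, respectively. Put $Q=R_F\times R_V$. Then Q/pQ = k((F)) × k((V)), and R/pR is the subring of pairs of power series with equal constant terms. By hypothesis, H is invertible over Q/pQ, hence over Q.

In particular, right multiplication by H is injective on $(R/pR)^m$. So M is p-torsion-free, p-adically complete and separated.

The quotients M/VM and M/FM have finite length over k[[F]] and k[[V]], respectively. Hence M/pM is finite-dimensional, and F and V are nilpotent on it. So M is finite free over W. Since $M/(FM+VM)=k^m$, the first assertions follow from Nakayama's lemma.

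Define res : Q → W as the constant term of the first component minus the constant term of the second. The anti-involution ∗ extends to Q and interchanges the two factors. For q ∈ Q and c ∈ W we have

$$\operatorname{res}(R)=0,\quad \operatorname{res}(q^*)=-\operatorname{res}(q),\quad \operatorname{res}(cq)=\operatorname{res}(qc)=c\operatorname{res}(q),\quad \operatorname{res}(Fq)=\operatorname{res}(qF)^\sigma .$$

Suppose $H^*=H$. For row vectors $u,u'\in R^m$, put

$$\langle u,u'\rangle=\operatorname{res}(uH^{-1}u'^{\,*}). \tag{4.1}$$

The four identities show, in order, that this form descends to M, is alternating, is W-bilinear, and satisfies $\langle Fu,u'\rangle=\langle u,Vu'\rangle^\sigma$.

It remains to check that the form is nondegenerate modulo p. Suppose that $q\in Q/pQ$ satisfies res(qρ) = 0 for all $\rho\in R/pR$. Taking $\rho=F^j$ and $\rho=V^j$ for j ≥ 1 shows that q has no poles. Taking ρ = 1 then shows that $q\in R/pR$.

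So if u lies in the radical modulo p, then $uH^{-1}\in(R/pR)^m$. This means that u is zero in M/pM. ∎

## 5. The examples

Choose the following data:

- an odd integer r ≥ 1 and an integer h ≥ 2;
- disjoint finite sets I and J, possibly empty;
- integers $d_i$ for $i\in I\sqcup J$, subject to

$$2\le d_i\le h-1\ \ (i\in I\sqcup J),\qquad 2d_i\ge h+1\ \ (i\in I). \tag{5.1}$$

Choose $c_i\in W$ whose reductions are linearly independent over $\mathbb F_{p^2}$. Put

$$n_i=\lfloor d_i/2\rfloor\ge1,\qquad b_i=c_i\,p^{n_i}F^{d_i-2n_i}.$$

For $l\in\mathbb Z/r$ put $h_l=1$, except that $h_{r-1}=h$.

Let M be the R-module with generators $z_l$ ($l\in\mathbb Z/r$), $x_i$ ($i\in I\sqcup J$) and $y_j$ ($j\in J$), subject to the following relations. Each relation is labelled by a generator, which indexes its row in the relation matrix H.

$$\begin{aligned}
(z_0)&:\quad F^{h_0}z_1+V^{h}z_{r-1}+\textstyle\sum_{i\in I\sqcup J}b_ix_i=0,\\
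(z_l)&:\quad F^{h_l}z_{l+1}+Vz_{l-1}=0 &&(1\le l\le r-1),\\
(x_i)&:\quad Tx_i+b_i^*z_0=0 &&(i\in I),\\
(x_j)&:\quad Ty_j+b_j^*z_0=0 &&(j\in J),\\
(y_j)&:\quad Tx_j=0 &&(j\in J).
\end{aligned}$$

For r = 1, the first relation reads $(F^h+V^h)z_0+\sum b_ix_i=0$.

When I is empty, we also consider the module M′ obtained by omitting the generators $y_j$ and the relations labelled $(x_j)$.

**Theorem 5.1.** *The module M is a supersingular principally quasi-polarized Dieudonné module. Its a-number is $a=r+|I|+2|J|$, and its rank is 2(a + h − 1). For finite n,*

$$s_n(M)=\#\{i\in I:n_i\ge n\}+2\,\#\{j\in J:n_j\ge n\}.$$

*The module M′ is a supersingular Dieudonné module of rank 2(r + |J| + h − 1), and*

$$s_n(M')=\#\{j\in J:n_j\ge n\}.$$

*In particular, $s_\infty=0$ for both modules.*

*Proof.* **Step 1: structure modulo p.** By inspection, $H^*=H$. Every $b_i$ is divisible by p. So modulo V the matrix H is monomial, with one entry $F^h$ and all other nonzero entries F. The analogous statement holds modulo F, and both statements hold for the matrix of M′.

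Proposition 4.1 therefore applies. It gives the a-number and the quasi-polarization. We also get $\dim M/FM=\dim M/VM=a+h-1$, and likewise for M′, which gives the ranks.

Modulo p, each module is the direct sum of one copy of S/pS for each generator $x_i$ or $y_j$, and a module B generated by the $z_l$. The relations of B are

$$F^{h_l}z_{l+1}=-V^{h_{l-1}}z_{l-1}\qquad(l\in\mathbb Z/r).$$

Since r is odd, they link the $z_l$ in a single cycle. After rescaling basis vectors to remove the signs, B becomes B(w) for a cyclic word w with exactly one run of F's of length greater than 1. Such a word is primitive and different from FV. So B has no summand S/pS, and the formulas hold for n = 1.

**Step 2: supersingularity.** Since M is self-dual, it suffices to exclude a slope λ < 1/2. Suppose that M[1/p] has a simple quotient N of such a slope. We use the same letters for the images of the generators in N.

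By the Dieudonné–Manin classification, N has an ultrametric valuation v satisfying

$$v(cu)=v_p(c)+v(u),\qquad v(Fu)=v(u)+\lambda,\qquad v(Vu)=v(u)+1-\lambda .$$

Thus v(Tu) = v(u) + λ, and T is injective on N. In particular, $x_j=0$ for j ∈ J.

If $z_0=0$, the relations force all generators to vanish, which is impossible. So we may normalize $v(z_0)=0$. We compare the terms of the relation $(z_0)$.

For i ∈ I, the relation $(x_i)$ and (5.1) give

$$v(b_ix_i)=d_i-\lambda\ge\tfrac{h+1}2-\lambda>h\lambda .$$

Put $\kappa=\frac{r-1}2(1-2\lambda)\ge0$. The relations $(z_1),(z_3),\dots,(z_{r-2})$ give $v(z_{r-1})=\kappa$. Hence

$$v(V^hz_{r-1})=h(1-\lambda)+\kappa>h\lambda .$$

The relations $(z_{r-1}),(z_{r-3}),\dots,(z_2)$ give

$$v(F^{h_0}z_1)=h\lambda-\kappa\le h\lambda .$$

The last two formulas also hold for r = 1, where they are immediate. So exactly one term of $(z_0)$ has minimal valuation, which is a contradiction.

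In M′, the submodule generated by the $x_j$ is a quotient of $S^{|J|}$. The quotient by it is the module M for I = J = ∅. So M′ is supersingular too.

**Step 3: the obstruction to splitting.** We prove the following claim.

> If ψ is a homomorphism from M or M′ to $S/p^nS$, and $n_i<n$, then $\psi(x_i)\equiv0\pmod{S_1}$.

Lift $\psi(z_l)$ and $\psi(x_i)$ to elements $\zeta_l$ and $\xi_i$ of S. The relations hold for these lifts modulo $S_{2n}$. Put ν = min(h, 2n).

First we show that

$$F^{h_0}\zeta_1+V^h\zeta_{r-1}\in S_\nu . \tag{5.2}$$

This is clear for r = 1. For r > 1, the relation $(z_{r-1})$ gives $\zeta_{r-2}\in S_{\nu-1}$. The relations $(z_{r-3}),\dots,(z_2)$ then give $\zeta_1\in S_{\nu-1}$, and (5.2) follows.

Next, we have $T\xi_i\in S_{\min(d_i,2n)}$ for i ∈ I, and $T\xi_i\in S_{2n}$ for i ∈ J. By Lemma 2.1(a), we can write $\xi_i=\theta_i+\eta_i$ with $\theta_i\in\mathcal O$ and

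$$\eta_i\in S_{\min(d_i,2n)-1}\ \ (i\in I),\qquad \eta_i\in S_{2n-1}\ \ (i\in J).$$

In both cases $\eta_i\in S_1$. Also $b_i\eta_i\in S_\nu$, because $b_iS_m=S_{m+d_i}$ and because $2d_i-1\ge h$ for i ∈ I.

The relation $(z_0)$ and (5.2) now give

$$\sum_i c_i\,\bigl(p^{n_i}F^{d_i-2n_i}\theta_i\bigr)\in S_\nu .$$

The elements in parentheses belong to $\mathcal O$. By Lemma 2.1(b), each of them lies in $S_\nu$.

If $n_i<n$, then $d_i<2n$. Also $d_i<h$ by (5.1), so $d_i<\nu$. Therefore $\theta_i\in S_1$, and so $\xi_i\in S_1$. This proves the claim.

**Step 4: computing $s_n$.** If $n_i\ge n$, then $b_i\equiv0\pmod{p^n}$. The corresponding generators therefore split off copies of $S/p^nS$ modulo $p^n$. This proves the inequality ≥ in both formulas.

For the reverse inequality for M′, use Lemma 2.2 and the decomposition in Step 1. The summand B contributes nothing to φ, since otherwise it would have a summand S/pS. By Step 3, the summands generated by the $x_j$ with $n_j<n$ contribute nothing to φ(·, y) for $y\in K_n(M'^\vee)$. Each remaining summand contributes a pairing of rank at most 1. This proves the formula for M′.

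For M, let U be the quotient of $K_1(M)$ by the radical of φ. It has dimension |I| + 2|J| by Step 1 and Lemma 2.3.

Modulo p, the matrix H is block diagonal, and $T^{-1}V=(0,1)$ in k((F)) × k((V)). So (4.1) gives

$$\varphi(x_i,x_i)=-1\ \ (i\in I),\qquad \varphi(x_j,y_j)=\varphi(y_j,x_j)=-1\ \ (j\in J),$$

and all other values of φ on these generators are zero. Hence they form a basis of U.

Apply Step 3 to $\psi_y$ for $y\in K_n(M)$. It shows that the image of $K_n(M)$ in U is orthogonal to every $x_i$ with $n_i<n$. The orthogonal complement of these vectors is spanned by

- the $x_i$ with i ∈ I and $n_i\ge n$;
- all $x_j$ with j ∈ J;
- the $y_j$ with $n_j\ge n$.

On this space, φ has rank $\#\{i\in I:n_i\ge n\}+2\,\#\{j\in J:n_j\ge n\}$. Lemma 2.3 completes the proof. ∎

## 6. Proofs of Theorems A and C

By Lemma 2.4, we may work with supersingular Dieudonné modules of rank 2g and replace e by $s_\infty$.

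If a = g, the variety is a product of elliptic curves [O, Theorem 2], so $s_n=g$ for all n.

If a < g, then $s_1\le a<g$. So the complement of $(S/pS)^{s_1}$ in M/pM is nonzero. It has positive a-number, because F and V are nilpotent on it. Thus

$$a<g\ \Longrightarrow\ e\le s_n\le s_1<a . \tag{6.1}$$

**Proof of Theorem A: necessity.** The inequalities follow from (6.1). Condition 1 is Theorem B.

If g − a = 1, then $\gamma_1=1$ by (3.1), since $\gamma_1=0$ would force all later $\gamma_j$ to vanish. Also $s_n=s_1$ by Theorem B. Proposition 3.2 gives condition 2.

Suppose that g − a = 2 and $e<s_1$. The proof of Theorem B uses only that $p^n$ kills the cokernels of T on M and $M^\vee$. Since $M\cong M^\vee$, it follows that pG ≠ 0. By (3.1), $\gamma_1=\gamma_2=1$. Proposition 3.2 gives condition 3.

**Proof of Theorem A: existence.** The triple (g, g, g) comes from $E^g$. For the other triples, put

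$$\delta=g-a\ge1,\qquad r=a-s\ge1,\qquad u=s-e\ge0 .$$

It suffices to find a principally quasi-polarized supersingular module of rank 2(r + u + δ) with a-number r + u, with $s_n=u$ and with $s_\infty=0$. Adding $S^e$ then gives the required triple, since all these invariants are additive.

Write $M(r,h;d_1,d_2,\dots)$ for the module of Theorem 5.1 with J = ∅. There are three cases.

*Case 1: r is odd.* Take

$$M(r,\ \delta+1;\ \underbrace{\delta,\dots,\delta}_{u}).$$

If u > 0, then δ ≥ 2n by condition 1. So (5.1) holds, and every $n_i$ is at least n.

*Case 2: r is even, and either u = 0 or δ > 2n.* Here δ ≥ 2 by condition 2. Take

$$M(r-1,\ \delta;\ \underbrace{\delta-1,\dots,\delta-1}_{u})\ \oplus\ M(1,2).$$

If u > 0, then δ − 1 ≥ 2n. So (5.1) holds, and every $n_i$ is at least n. The second summand has rank 4, a-number 1 and $s_1=0$.

*Case 3: r is even, u > 0 and δ = 2n.* Here n ≥ 2 by condition 3. Take

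$$M(r-1,\ 2n+1;\ 2n-1,\ \underbrace{2n,\dots,2n}_{u}).$$

Condition (5.1) holds because 2(2n − 1) ≥ 2n + 2. The first index has $n_i=n-1$, so it contributes to the a-number but not to $s_n$.

In each case, Theorem 5.1 gives the required invariants. ∎

**Proof of Theorem C.** Suppose that A exists. By (6.1), $s_1=g-1$ is impossible, so h ≠ 1. If $t_n>t_{n+1}$, then $s_n>s_\infty$. Theorem B and (6.1) then give 2n ≤ g − a ≤ h − 1. So the conditions are necessary.

Conversely, suppose that they hold. If h = 0, take $E^g$. Otherwise h ≥ 2. Put r = 1 and $t=\lim t_n$.

For each n, put $t_n-t_{n+1}$ indices in J, each with $d_j=2n$. These satisfy (5.1). By Theorem 5.1, the module $M'\oplus S^t$ has rank 2g and the required invariants.

Under the additional parity hypothesis, choose the indices differently. For each n with $t_n>t_{n+1}$, do the following.

- If 4n + 2 ≤ h, put $(t_n-t_{n+1})/2$ indices in J, each with $d_j=2n$.
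- Otherwise 2n + 1 ≤ h ≤ 4n + 1. Put $t_n-t_{n+1}$ indices in I, each with $d_i=\min(2n+1,h-1)$.

In the second case, $n_i=n$ and $2d_i\ge h+1$. So Theorem 5.1 applies, and $M\oplus S^t$ is principally quasi-polarized with the required invariants. ∎

## 7. The Hermitian curves

Let $X_q$ be the Hermitian curve $y^q+y=x^{q+1}$, where $q=p^m$. Its Jacobian is supersingular. Its superspecial rank is $(p(p-1)/2)^m$ for odd m and 0 for even m; see [PW, §6.1] and [AP, §5.3]. Those papers deduce an upper bound for the elliptic rank. We show that it is attained.

**Proposition 7.1.** *Suppose that a finite abelian group of order prime to p acts on a Dieudonné module M, and that each character occurs at most once. Then $s_1(M)=s_\infty(M)$.*

*Proof.* Write M as a sum of eigenlines $M_\chi$. The maps $F:M_\chi\to M_{\chi^p}$ and $V:M_{\chi^p}\to M_\chi$ have composite p, so exactly one of them is bijective. Each orbit of $\chi\mapsto\chi^p$ therefore gives a direct summand P of M with $P/pP\cong B(w)$, for a cyclic word w that need not be primitive.

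If w is not a power of FV, then $s_1(P)=0$ by §2.3. If $w=(FV)^j$, then $a(P)=j\ge\mu(P)$, and Theorem B gives $s_1(P)=s_\infty(P)$. ∎

**Corollary 7.2.** *The Jacobian of every smooth supersingular Fermat curve satisfies $e=s_1$. In particular, for odd m,*

$$e(\operatorname{Jac}X_{p^m})=\Bigl(\frac{p(p-1)}2\Bigr)^m .$$

*Proof.* The Fermat curve of degree d, with p ∤ d, lifts to W together with its diagonal action of $(\mathbb Z/d)^2$. It is classical that each character occurs at most once in its first cohomology. Apply Proposition 7.1 and Lemma 2.4(b). Over k, the curve $X_q$ is isomorphic to the Fermat curve of degree q + 1. ∎
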